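\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Log canonical pairs of small volume via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mld}{mld}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

How small can the volume of $K_X+B$ be, if $(X,B)$ is a complex
projective log canonical pair, $B$ is reduced and nonzero, and $K_X+B$
is ample? For surfaces the answer is $1/462$. The example is due to
V.~Alexeev and W.~Liu \cite[Theorem 1.4]{AL}, and the lower bound to
J.~Liu and V.~Shokurov \cite[Theorem 1.4]{LS}. Esser and Totaro
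recognized that surface as a weighted hypersurface and found an analog
in every dimension, whose volume they conjecture to be minimal
\cite[Theorem 2.1]{ET}.

We give a simpler proof of their theorem (Theorem \ref{ample}).
The difficulty lies at one point of the hypersurface, where it is not
quasi-smooth and must be shown to be klt. For this, Esser and Totaro
refer to Totaro's earlier argument \cite[proof of Theorem 2.1]{Totaro}.
There the equation is replaced by one with general coefficients, in
order to apply Bertini's theorem and the Newton polyhedron criterion
for canonical singularities \cite[Proposition 2.9]{IP}. That criterion
rests in turn on toric embedded resolution of nondegenerate
hypersurfaces.

Here all of this is replaced by one identity, equation \eqref{square}.
The square of the Poincar\'e residue is the product of two logarithmic
forms and a function vanishing at the singular point. A logarithmic form
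has at most simple poles on every birational model, and so the
singularity is canonical by definition. No resolution, genericity
argument, or criterion for singularities is involved. The ingredients
are classical: see Reid \cite{Reid} for computing discrepancies from
the residue, and Kouchnirenko \cite{Kouchnirenko} for the role of the
functions $x_i\,\partial f/\partial x_i$.

The other principal result of \cite{ET} determines the minimal log
discrepancy of a klt Calabi--Yau variety constructed by Esser
\cite{Esser}. Sections \ref{esser} and \ref{esserproof}, which are
independent of section \ref{pair}, give a short proof of that result
as well. We reduce the inductive step of the underlying product formula
to one line. We then avoid inverting the exponent matrix, the
telescoping sums for the Calabi--Yau condition, and Esser's
mirror-symmetry formula for the mld.

The examples and the statements of both theorems are from
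\cite{ET,Esser}. We do not address the conjectures that these examples
are optimal.

\section{Notation}
\label{notation}

We work over $\C$. Let $s_0=2$ and $s_{j+1}=s_j(s_j-1)+1$
({\it Sylvester's sequence} $2,3,7,43,\ldots$). Induction gives
\begin{equation}
\label{sylvester}
s_{n+1}-1=s_0\cdots s_n\geq 2^{2^n},\qquad
\sum_{i=0}^n\frac{1}{s_i}=1-\frac{1}{s_{n+1}-1}.
\end{equation}

A weighted projective space $Y=\P^{n+1}(a_0,\ldots,a_{n+1})$ is
{\it well-formed} if any $n+1$ of the weights have gcd 1. A hypersurface
$X=\{F=0\}$ of degree $d$ in such a space is {\it well-formed} if the
points with nontrivial $G_m$-stabilizer have codimension at least 2 in
$X$. It is {\it quasi-smooth} if its affine cone is smooth away from 0.
When $X$ is normal and well-formed, $O_X(1)$ is ample, and
\begin{equation}
\label{adjunction}
K_X=O_X\Big(d-\sum a_i\Big),\qquad
\vol(O_X(1))=\frac{d}{a_0\cdots a_{n+1}}
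\end{equation}
(see \cite[section 6]{IF} and \cite[section 1]{Totaro}).
The open set $\{x_i\neq 0\}$ of $X$ is the quotient by $\mu_{a_i}$ of
the affine {\it chart} $\{F=0,\ x_i=1\}$. For $X$ well-formed, this
action is free in codimension 1.

For the terms canonical, klt and plt, see \cite[Definition 2.8]{Kollar}.
A smooth variety with a smooth divisor is plt. Beyond that, we use one
standard fact: the quotient of a klt (resp.\ plt) pair by a finite group
acting freely in codimension 1 is klt (resp.\ plt)
\cite[Corollary 2.43]{Kollar}.

A {\it divisor over} a normal variety $Z$ is a prime divisor $E$ on a
normal birational model, with a center on $Z$. If $mK_Z$ is generated by
a pluricanonical form $\eta$, then $E$ has {\it log discrepancy}
$1+\ord_E(\eta)/m$. The infimum of these numbers is $\mld(Z)$. For a
normal hypersurface $\{f=0\}\subset A^{n+1}$, write
$f_i=\partial f/\partial x_i$. The canonical sheaf is generated by the
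{\it Poincar\'e residue} $\omega$ of $dx_0\wedge\cdots\wedge dx_n/f$,
which satisfies
\begin{equation}
\label{residue}
f_i\,\omega=\pm\, dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots
\wedge dx_n.
\end{equation}

By a {\it logarithmic form} on an $n$-fold $Z$ we mean a $\C$-linear
combination of forms $dh_1/h_1\wedge\cdots\wedge dh_n/h_n$, with the
$h_i$ nonzero rational functions. Such a form has order at least $-1$
along every divisor $E$ over $Z$. Indeed, let $u$ be a local equation
at the generic point of $E$. Each $dh_i/h_i$ is an integer multiple of
$du/u$ plus a regular form, and $du/u$ can occur only once in a wedge
product.

\section{The pair of small volume}
\label{pair}

\begin{theorem}[{\cite[Theorem 2.1]{ET}}]
\label{ample}
Let $n\geq 2$. Put $d=s_{n+1}-1$, $a_i=d/s_i$ for $0\leq i\leq n$, and
$$a_{n+1}=\begin{cases}
\frac14(s_n^2-s_n+2)&\text{for $n$ even,}\\
\frac14(s_n^2-3s_n+4)&\text{for $n$ odd.}
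\end{cases}$$
Then $\P^{n+1}(a_0,\ldots,a_{n+1})$ contains a well-formed klt
hypersurface $X$ of degree $d$ with the following properties.
The divisor $B=X\cap\{x_{n+1}=0\}$ is nonzero and reduced, $(X,B)$ is
plt (hence lc), $K_X+B$ is ample, and
$$\vol(K_X+B)=\frac{1}{(s_{n+1}-1)^{n-1}a_{n+1}}.$$
This number is less than $1/2^{2^n}$ and is asymptotic to $4/s_n^{2n}$.
\end{theorem}

To write Esser and Totaro's equation, let $M=x_1\cdots x_{n-1}x_n^e$,
where $e=1$ for $n$ even and $e=2$ for $n$ odd. Then $X$ is given by
$$x_0^2+x_1^3+\cdots+x_n^{s_n}+Mx_{n+1}^2=0.$$
For $n=2$ this is the Alexeev--Liu surface
$X_{42}\subset\P^3(21,14,6,11)$, and for $n=3$ it is
$X_{1806}\subset\P^4(903,602,258,42,431)$. The main step concerns the
chart $x_{n+1}=1$.

\begin{lemma}
\label{canonical}
Let $f=x_0^2+x_1^3+\cdots+x_n^{s_n}+M$. The hypersurface
$S=\{f=0\}\subset A^{n+1}$ is a normal variety with canonical
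singularities.
\end{lemma}

\begin{proof}
Let $e_i$ be the exponent of $x_i$ in $M$, and let $c=1-\sum e_i/s_i$.
Since $e_0=0$ and $e_i\leq 2$, we have $c>0$ by \eqref{sylvester}. Now
$$x_if_i=s_ix_i^{s_i}+e_iM,\qquad
\sum_{i=0}^n\frac{x_if_i}{s_i}=f-cM.$$
So, as a function on $S$, {\it every monomial of $f$ is a $\C$-linear
combination of $x_0f_0,\ldots,x_nf_n$}. In particular, the $f_i$ have no
common zero on $S$ except the origin. Also, $f$ is irreducible, because
$f-x_0^2$ has odd degree in $x_1$. As $n\geq 2$, Serre's criterion shows
that $S$ is normal.

Let $\omega$ be the Poincar\'e residue, and put
$\theta=\omega/(x_0\cdots x_n)$. By \eqref{residue},
$$x_if_i\,\theta=\pm\bigwedge_{j\neq i}\frac{dx_j}{x_j}.$$
Hence $x_0^2\theta$ and $M\theta$ are logarithmic forms. Comparing
exponents, we have
\begin{equation}
\label{square}
\omega^{\otimes 2}=x_1\cdots x_{n-1}x_n^{2-e}\cdot
(x_0^2\theta)\otimes(M\theta).
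\end{equation}
Let $E$ be a divisor over $S$ centered at the origin. Then
$\ord_E(x_1)\geq 1$, and so \eqref{square} gives
$2\ord_E(\omega)\geq 1-1-1$. Thus the integer $\ord_E(\omega)$ is
nonnegative. Since $S$ is smooth elsewhere, it is canonical.
\end{proof}

\begin{proof}
(Theorem \ref{ample})
What remains is routine, and here we follow \cite{ET,Totaro}.
Write $s=s_n$ and $a=a_{n+1}$, so that $d=s(s-1)$ and $a_n=s-1$.
Modulo 8, the Sylvester recursion interchanges 7 and 3. So $s\equiv 7$
for $n$ even and $s\equiv 3$ for $n$ odd. In both cases
$4a\equiv 4\pmod 8$, and so $a$ is an odd integer. Modulo a prime factor
of $d$ we have $s\equiv 0$ or $1$, and hence $4a\equiv 2$ or $4$.
Therefore $\gcd(a,d)=1$.

By \eqref{sylvester}, $a_0+\cdots+a_n=d-1$. Since $a_0=d/2$, it follows
that
$$\deg M=d/2-1+(e-1)(s-1)=d-2a.$$
So the equation of $X$ is homogeneous of degree $d$.

The weights $a_0,\ldots,a_n$ divide $d$ and have sum $d-1$. So their gcd
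is 1, and each is prime to $a$. Thus the ambient space is well-formed.
Moreover, a point with nontrivial stabilizer either is $[0,\ldots,0,1]$
or satisfies $x_i=x_{n+1}=0$ for some $i\leq n$. These loci have
codimension at least 2 in $X$, and so $X$ is well-formed.

The dense open set $X-B=S/\mu_a$ is irreducible, normal and klt, by
Lemma \ref{canonical}. In a chart $x_i=1$ with $i\leq n$, the function
$x_{n+1}$ cuts out the smooth Fermat hypersurface
$1+\sum_{j\leq n,\,j\neq i}x_j^{s_j}=0$. So the chart is also smooth
along this Cartier divisor. Passing to the quotients, we find that $X$
is normal and klt, $B$ is nonzero and reduced, and $(X,B)$ is plt.

By \eqref{adjunction}, $K_X=O_X(1-a)$. So $K_X+B=O_X(1)$ is ample.
Since $a_0\cdots a_n=d^{n+1}/(s_0\cdots s_n)=d^n$, its volume is
$1/(d^{n-1}a)$. Finally, $d^{n-1}a>d\geq 2^{2^n}$, and
$$d^{n-1}a=\tfrac14 s^{2n}(1-1/s)^{n-1}(1+O(1/s))\sim\tfrac14 s^{2n},$$
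because $n/s_n\to 0$.
\end{proof}

\section{Esser's variety and the product formula}
\label{esser}

We describe Esser's example with the variables listed in the order in
which they are linked in its equation. Fix $r\geq 1$. The exponents
$b_0,\ldots,b_{2r+1}$ and variables $x_0,\ldots,x_{2r+1}$ of
\cite[section 3]{ET} will be taken in the order
$r+1,\,r,\,r+2,\,r-1,\,\ldots,\,2r+1,\,0$. From now on, write
$$(e_1,\ldots,e_{2r+2})=
(b_{r+1},b_r,b_{r+2},b_{r-1},\ldots,b_{2r+1},b_0),$$
and define
$$\gamma_1=\pi_1=1,\qquad \gamma_{j+1}=1-e_j\gamma_j,\qquad
\pi_{j+1}=-e_j\pi_j.$$
For $0\leq k\leq r+1$, let $N=2(r+1-k)$ and $\sigma_k=s_k-1$, and put
$$P_k=\pi_{N+1},\qquad g_k=\gamma_{N+1},\qquad
t_k=\sum_{j=1}^{N+1}\pi_j,\qquad
w_k=\sigma_k\sum_{j=1}^{N+1}\gamma_j-1.$$
These numbers involve only $e_1,\ldots,e_N$. So we may define the
exponents by descending induction on $k=r,\ldots,0$:
$$b_{2r+1-k}=1+\sigma_k^2t_{k+1},\qquad b_k=s_k.$$
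This agrees with the definitions of $b_i,g_k,t_k,w_k$ in
\cite[sections 3 and 4]{ET}. Indeed,
$t_k=1-e_1+e_1e_2-\cdots$ and $g_k=1-e_N+e_Ne_{N-1}-\cdots$, while
$$\gamma_1+\cdots+\gamma_{N+1}
=\sum_{0\leq i\leq j\leq N}(-1)^{j-i}e_{i+1}\cdots e_j,$$
a sum which is grouped there by $i$ rather than by $j$.

For dimension $n=2r+1-k$ with $k\in\{0,1\}$, set $m_n=g_k$. Put
$$(y_1,\ldots,y_N)=(x_{r+1},x_r,\ldots,x_{2r+1-k},x_k),\qquad
y_{N+1}=z=x_{n+1}.$$
Esser's hypersurface $V$ is defined by
$$F=[x_0^2]+y_1^{e_1}y_2+\cdots+y_N^{e_N}z+z^{w_k}y_1,$$
where the bracketed term is present only for $n$ even. Its weights are
the unique positive integers with gcd 1 that make $F$ homogeneous.

\begin{theorem}[{\cite[Theorem 5.1]{ET}}]
\label{mld}
Let $n\geq 2$ and $m=m_n$. The hypersurface $V$ is well-formed and
quasi-smooth, with $K_V\sim 0$ and last weight $1$. The group $\mu_m$
acts on $V$ so that $V/\mu_m$ is a klt Calabi--Yau variety with mld
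$1/m$. If $n>2$, then $m>2^{2^n}$.
\end{theorem}

For example, $n=2$ gives $F=x_0^2+y_1^5y_2+y_2^3z+z^{19}y_1$ and $m=13$.
The next two values of $m$ are $311$ and $677785$.

The arithmetic input is the following product formula. Its statement,
and the idea of descending induction on $k$, come from
\cite[Proposition 4.1]{ET}.

\begin{proposition}
\label{product}
For $0\leq k\leq r+1$, we have $\sigma_kg_kt_k-P_kw_k=1$.
\end{proposition}

\begin{proof}
For $k=r+1$, we have $P_k=g_k=t_k=1$ and $w_k=\sigma_k-1$.
For $k\leq r$, drop the subscript $k$, use a prime for the subscript
$k+1$, and let $b=b_{2r+1-k}=1+\sigma^2t'$. Passing from $k+1$ to $k$
appends the exponents $b$ and $s$. The two new $\pi_j$'s are $-bP'$ and
$P$, and the two new $\gamma_j$'s are $1-bg'=(1-g)/s$ and $g$.
Since $\sigma'=s\sigma$, this gives
\begin{equation}
\label{recursion}
P=sbP',\qquad t=t'+\sigma bP',\qquad g=sbg'-\sigma,\qquad
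sw=w'+\sigma^2g.
\end{equation}
The terms $\sigma^2bP'g$ in $\sigma gt$ and $Pw$ cancel, leaving
\[
\sigma gt-Pw=\sigma gt'-bP'w'
=b(\sigma'g't'-P'w')-\sigma^2t'=b-\sigma^2t'=1.\qedhere
\]
\end{proof}

By \eqref{recursion} and induction, $P_k,g_k,t_k$ are positive, every
$e_j$ is at least 2, and $t_k\geq 3$ for $k\leq r$. Also, $g_k$ is odd
for $k\geq 1$, since then $\sigma$ is even and $s$ and $b$ are odd.

\section{The mld of Esser's variety}
\label{esserproof}

We read Proposition \ref{product} in two ways, as a statement about two
gradings. The first grading defines $V$. The second gives the group
action and a divisor computing the mld; that action and divisor appear
in \cite[Theorem 6.1 and Lemma 6.3]{ET}.

\begin{proof}
(Theorem \ref{mld})
Let $n=2r+1-k$ and drop the subscript $k$. Thus $m=g$, and $\sigma$ is
1 for $n$ odd and 2 for $n$ even. Given integers $\alpha$ and $\lambda$,
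give $y_j$ the weight $\sigma\alpha\gamma_j-\lambda\pi_j$. For $n$ even,
give $x_0$ the weight $\alpha$. Then all monomials of $F$ other than
$z^wy_1$ have degree $\sigma\alpha$, and
$$\wt(y_1)=\sigma\alpha-\lambda,\qquad
\wt(z)=\sigma\alpha g-\lambda P,\qquad
\sum_{i=0}^{n+1}\wt(x_i)=\sigma\alpha+\alpha w-\lambda t.$$
By Proposition \ref{product}, two choices of $(\alpha,\lambda)$ give the
following weights $a_i$ and $c_i$ for the variables $x_i$:
$$\begin{array}{c|c|c|c|c|c}
\text{weights}&(\alpha,\lambda)&\text{degree}&\wt(y_1)&\wt(z)&
\text{sum of weights}\\ \hline
a_i&(t,w)&D=\sigma t&D-w&1&D\\
c_i&(P,\sigma m)&\delta=\sigma P&\delta-\sigma m&0&\delta-1
\end{array}$$

For the weights $a_i$, the monomial $z^wy_1$ also has degree $D$.
Working backward from $z$ by $\wt(y_j)=(D-\wt(y_{j+1}))/e_j$, we see
that all $a_i$ lie in $(0,D/2]$. So these are the weights of $V$, and
$w\geq D/2>1$. For the weights $c_i$, every monomial of $F$ has degree
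$\delta$ modulo $m$. So $\mu_m$ acts on $V$ by
$x_i\mapsto\zeta^{c_i}x_i$. The $c_i$ have gcd 1, since a common factor
divides both $\delta$ and $\delta-1$.

To check quasi-smoothness, put $e_{N+1}=w$ and $M_j=y_j^{e_j}y_{j+1}$,
with indices modulo $N+1$. At a critical point of $F$ we have
$M_{j-1}=-e_jM_j$ for all $j$. Going around the loop forces every $M_j$,
and hence every $y_jy_{j+1}$, to vanish. Since all $e_j\geq 2$, the
equation $\partial F/\partial y_{j+1}=0$ now reads $y_j^{e_j}=0$.
So the origin is the only critical point.

Next, consider the action of $G_m\times\mu_m$ on $A^{n+2}$ with weights
$a_i$ and $c_i$. Suppose that $(\tau,\zeta)$ moves at most one variable.
Some monomial of $F$ omits that variable, and so all monomials of $F$
are invariant. Each $y_j$ has exponent 1 in some monomial, and so no
$y_j$ is moved. Taking $y_j=z$ gives $\tau=1$. For $n$ even, $x_0$ is
not moved either, since $x_0^2$ is invariant and $m$ is odd. Hence
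$\zeta=1$. Thus the action is free outside the coordinate subspaces of
codimension 2. None of these lies in $\{F=0\}$: each $y_j$ occurs in
only two monomials, whereas $F$ is either a loop of length at least 5
or $x_0^2$ plus a loop of length at least 3. So $V$ is well-formed, and
$\mu_m$ acts on $V$ freely in codimension 1. In particular,
$Z=V/\mu_m$ is klt.

Since $\sum a_i=D$, we have $K_V\sim 0$. The open set $\{z\neq 0\}$ of
$V$ is the hypersurface in $A^{n+1}$ defined by $f=F|_{z=1}$, and its
Poincar\'e residue $\omega$ extends to a generator of $K_V$. The group
$\mu_m$ acts on $\omega$ by a character, and so $\omega^{\otimes m}$
descends to a generator of $mK_Z$. Thus $Z$ is Calabi--Yau, and its log
discrepancies are positive integer multiples of $1/m$.

We now find a divisor with log discrepancy exactly $1/m$. Write
$f=f_{\mathrm{top}}+y_1$, where $f_{\mathrm{top}}$ has degree $\delta$
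for the weights $c_i$. Because $(c_0,\ldots,c_n)$ is primitive in
$\Z^{n+1}$, the torus of $A^{n+1}$ has monomial coordinates
$u,\xi_1,\ldots,\xi_n$ in which $x_i$ is $u^{-c_i}$ times a Laurent
monomial in $\xi$. Then $\zeta\in\mu_m$ fixes $\xi$ and sends $u$ to
$\zeta^{-1}u$. We have $f_{\mathrm{top}}=u^{-\delta}\varphi(\xi)$ and
$y_1=u^{\sigma m-\delta}\psi(\xi)$ for some Laurent polynomials
$\varphi$ and $\psi$. Since $\sum c_i=\delta-1$,
\begin{equation}
\label{infinity}
\frac{dx_0\wedge\cdots\wedge dx_n}{f}
=\pm(\text{Laurent monomial in }\xi)\,
\frac{du\wedge d\xi_1\wedge\cdots\wedge d\xi_n}
{\varphi+u^{\sigma m}\psi}.
\end{equation}
The hypersurface $\{\varphi=0\}\subset G_m^n$ is nonempty, since
$\varphi$ has at least two terms. It is smooth, since
$\partial f_{\mathrm{top}}/\partial y_1=e_1y_1^{e_1-1}y_2$ has no zero
on the torus. With $v=u^m$, the variety $Z$ is therefore birational to
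$\{\varphi+v^{\sigma}\psi=0\}\subset A^1\times G_m^n$, on which $v=0$
is a nonempty smooth Cartier divisor. Let $E$ be a component of it.
Because $(du)^{\otimes m}=m^{-m}v^{1-m}(dv)^{\otimes m}$, equation
\eqref{infinity} gives $\ord_E(\omega^{\otimes m})=1-m$. So $E$ has log
discrepancy $1/m$, and $\mld(Z)=1/m$.

It remains to bound $m_n$. Let $L_j=\min(P_j,g_j,t_j)$.
By \eqref{recursion} and $b=1+\sigma^2t'$, we have
$L_j>\sigma_j^3L_{j+1}^2$ for $j\leq r$. If $r\geq 3$, then
$$L_r>\sigma_r^3\geq(42^3)^{2^{r-3}}>2^{2^{r+1}},$$
and repeated squaring gives $m_n\geq L_k>2^{2^n}$. If $r=2$, then
$L_2=223$, so that $L_1>8\cdot 223^2>2^{16}$ and $L_0>2^{32}$.
Finally, $m_3=311>2^8$.
\end{proof}

\end{document}
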